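\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\orb}{\mathcal{O}_{\mF}G}

\title[Geometric dimension of elementary amenable groups]{Geometric dimension of elementary amenable groups for families of finitely generated subgroups}
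\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using chains of commensurability classes, we show that an elementary amenable group of finite Hirsch length $h$ and cardinality $\aleph_n$ has a classifying space of dimension at most $n+h+r+1$ for every commensurability-closed family of finitely generated subgroups whose maximal Hirsch length is $r\geq 1$. This extends a theorem of Degrijse and Petrosyan on virtually cyclic subgroups to all ranks, and the bound is optimal for all $n$, $h$ and $r$. More precisely, the Bredon cohomological dimension differs by at most $r$ from the one for proper actions. For the families of virtually abelian and of virtually polycyclic subgroups, we characterize the groups for which the difference is $+r$, and we show that all $2r+1$ differences occur.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
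Let $\mF$ be a family of subgroups of a discrete group $G$, that is, a non-empty set of subgroups closed under conjugation and under passing to subgroups. A model for the classifying space $E_{\mF}G$ is a $G$-CW-complex with stabilizers in $\mF$ in which each member of $\mF$ has a contractible fixed set. The least dimension of a model is denoted by $\gd_{\mF}(G)$. Its algebraic counterpart is the Bredon cohomological dimension $\cd_{\mF}(G)$. Two basic sequences of families are
\begin{itemize}
\item[-] $\mA_r$, the finitely generated virtually abelian subgroups of rank at most $r$;
\item[-] $\mH_r$, the virtually polycyclic subgroups of Hirsch length at most $r$.
\end{itemize}
For $r=0$ and $r=1$, one obtains the finite and the virtually cyclic subgroups, which appear in the Baum-Connes and Farrell-Jones conjectures. We write $\ucd$ for $\cd_{\mA_0}$.

Degrijse and Petrosyan proved in \cite[Theorem A]{DP} that $\gd_{\mA_1}(G)\leq n+h+2$ when $G$ is elementary amenable of finite Hirsch length $h$ and cardinality $\aleph_n$ (see also \cite{FluchNuc} and \cite{LW}). For $r\geq 2$, bounds of this kind have been obtained for smaller classes of groups. The inequality $\gd_{\mH_r}(G)\leq h+r$ holds for finitely generated abelian groups (Corob Cook, Moreno, Nucinkis, Pasini, \cite{CMNP}), for their finite extensions (Prytu{\l}a, \cite{Prytula}), and for virtually polycyclic groups (Moreno, \cite{Moreno}). It is an equality for virtually $\Z^h$ groups when $r<h$ (Le\'on \'Alvarez, \cite{Leon}). Moreno also obtained the bound $h+r+1$ for countable locally virtually polycyclic groups.

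We treat all elementary amenable groups and a much larger supply of families. Call a family \emph{admissible} if its members are finitely generated and it contains every subgroup commensurable with one of them. Its \emph{rank} is the largest Hirsch length of a member. The families $\mA_r$ and $\mH_r$ are admissible, and so is the family of finitely generated virtually nilpotent subgroups. For an elementary amenable group $G$ of finite Hirsch length $h$, put
\[ \delta(G)=\begin{cases} h & \text{if $G$ is of type $FP_\infty$,}\\ n+h+1 & \text{if $G$ is not of type $FP_\infty$ and $|G|=\aleph_n$.}\end{cases} \]
In Section 4, we prove the following.

\begin{thma} Let $G$ be an elementary amenable group of finite Hirsch length $h$ and cardinality $\aleph_n$, and let $\mF$ be an admissible family of rank $r$. Then
\[ \delta(G)-r\ \leq\ \cd_{\mF}(G)\ \leq\ \delta(G)+r. \]
If $r\geq 1$, then $E_{\mF}G$ has a model of dimension at most $\delta(G)+r\leq n+h+r+1$.
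\end{thma}

Taking $\mF=\mA_1$ gives the theorem of Degrijse and Petrosyan. The case $r=0$ says that $\ucd(G)=\delta(G)$. For countable groups this is a recent result of Golfis \cite{Golfis}, building on \cite{FloresNuc} and \cite{KMN}. We need it as a tool and include a proof. Our main interest is in $r\geq 2$, where we know of no earlier proof that $\gd_{\mA_r}(G)$ or $\gd_{\mH_r}(G)$ is finite for all such $G$. For solvable groups, the assumptions on the Hirsch length, on the cardinality and on closure under commensurability are all necessary for finite dimensionality (Corollary \ref{cor: solvable}).

In Section 5, we determine when the upper bound is attained. We write $\mathrm{Comm}_G[H]$ for the commensurator of $H$ and $\Lambda(G)$ for the largest locally finite normal subgroup of $G$.

\begin{thmb} In the situation of Theorem A, suppose that $r\geq 1$ and $\mA_r\subseteq\mF$. Then $\cd_{\mF}(G)=\delta(G)+r$ if and only if $G$ has a free abelian subgroup with a basis $x_1,\ldots,x_k$ such that
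\[ \delta\Big(\bigcap_{i=1}^k \mathrm{Comm}_G[\langle x_i\rangle]\Big)=\delta(G) \]
and one of the following holds.
\begin{itemize}
\item[(i)] $k=r+1$.
\item[(ii)] $k=r$, and for each $i$ some element of $\Lambda(G)$ commutes with all $x_j$, $j\neq i$, but with no non-trivial power of $x_i$.
\end{itemize}
\end{thmb}

For $r\geq 2$ we have $\delta(G)+r\geq 4$, so the same condition characterizes the equality $\gd_{\mF}(G)=\delta(G)+r$. Section 6 contains the following examples.

\begin{thmc} Let $n\geq 0$ and $r\geq 1$.
\begin{itemize}
\item[(a)] For every $h\geq r$, some metabelian group $G$ of Hirsch length $h$ and cardinality $\aleph_n$ has $\gd_{\mA_r}(G)=n+h+r+1$.
\item[(b)] For every integer $j$ with $|j|\leq r$, some metabelian group $G$ of Hirsch length $r$ and cardinality $\aleph_n$ has $\cd_{\mA_r}(G)=\delta(G)+j$.
\item[(c)] Let $K$ be a finite simplicial complex of dimension $m\geq 1$ with at most $h$ vertices, where $h\geq m+3$. There is a countable metabelian group $G_K$ of Hirsch length $h$, built explicitly from $K$, such that $\gd_{\mA_h}(G_K)\leq h+m+3$, with equality if and only if $\mathrm{H}^m(K,\Z)\neq 0$.
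\end{itemize}
In all these groups $\mA_s=\mH_s$ for every $s$.
\end{thmc}

So both bounds in Theorem A are optimal. We do not give a closed formula for the values below $\delta(G)+r$. Part (c) shows that such a formula would have to take into account the integral cohomology of arbitrary finite complexes, including its torsion.

Our main tool is a resolution indexed by chains of commensurability classes. It can be viewed as performing, in a single step, the iterated L\"uck-Weiermann push-outs \cite{LW} used in \cite{CMNP} and \cite{Moreno}. The necessity in Theorem B comes from a matching on this resolution, in the spirit of discrete Morse theory \cite{Forman}.

\section{Preliminaries and Notations}
A module over a small category is a contravariant functor to abelian groups. The orbit category $\orb$ consists of the $G$-sets $G/K$, $K\in\mF$, and the $G$-maps between them. By definition, $\cd_{\mF}(G)$ is the projective dimension of the constant $\orb$-module $\uZ$. By \cite[0.1]{LM},
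\begin{equation}\label{eq: LM} \cd_{\mF}(G)\leq\gd_{\mF}(G)\leq\max\{3,\cd_{\mF}(G)\}. \end{equation}
These dimensions do not increase when $G$ and $\mF$ are restricted to a subgroup. If $S\leq G$ and $\mF'\subseteq\mF$ is a family of subgroups of $S$, then induction from $\mathcal{O}_{\mF'}S$ to $\orb$ is exact and preserves projectives. For $S=G$ it is extension by zero (see \cite[Section 7]{DP}).

We will use the following known results.

\begin{theorem}[{Hillman-Linnell, \cite{HL}; Wehrfritz, \cite{Wehrfritz}}]\label{th: structure} If $G$ is elementary amenable of finite Hirsch length, then $Q=G/\Lambda(G)$ has a torsion-free nilpotent normal subgroup $T$ such that $Q/T$ is finitely generated and virtually abelian.
\end{theorem}

In particular, $Q$ is countable and has a torsion-free solvable subgroup of finite index. It also follows that $G$ is virtually polycyclic if all its subgroups are finitely generated. Hence the members of an admissible family in $G$ are virtually polycyclic.

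\begin{theorem}\label{th: known} Let $G$ be an elementary amenable group.
\begin{itemize}
\item[(a)] {\rm (Flores-Nucinkis, \cite{FloresNuc})} For the family of finite subgroups, the flat dimension of $\uZ$ is $h(G)$.
\item[(b)] {\rm (Stammbach, \cite{Stammbach}; Kropholler, \cite{Kropholler})} If $G$ is torsion-free solvable of finite Hirsch length $h$, then $\mathrm{hd}_{\Q}(G)=h$. If moreover $G$ is not of type $FP_\infty$, then $\cd(G)=h+1$.
\item[(c)] {\rm (Kropholler-Mart\'{\i}nez-P\'erez-Nucinkis, \cite[1.1]{KMN})} $G$ is of type $FP_\infty$ if and only if it is constructible. In that case it is virtually torsion-free and has a cocompact model for $\underline{E}G=E_{\mA_0}G$.
\item[(d)] {\rm (Bieri-Strebel, \cite{BS})} Suppose $T$ is a nilpotent normal subgroup and $G/T$ is finitely generated abelian. Then $G$ is constructible if and only if $T/[T,T]$ is finitely generated over the subring $\Z[q]$ of $\Z[G/T]$ for some $q\in G/T$.
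\end{itemize}
\end{theorem}

The condition in (d) is the module-theoretic form of the requirement that $G$ be finitely generated with the complement of its Bieri-Strebel invariant in an open hemisphere.

\begin{theorem}[{Mitchell, \cite{Mitchell}}]\label{th: mitchell} Let $J$ be a directed set of cofinality $\aleph_n$ and let $R$ be a non-zero ring. In the category of inverse systems of $R$-modules over $J$, the constant system $R$ has projective dimension $n+1$.
\end{theorem}

We recall a standard consequence, which goes back to Jensen and Osofsky. If $\orb$ has at most $\aleph_n$ morphisms and $\uZ$ has flat dimension $f$, then
\begin{equation}\label{eq: flat} \cd_{\mF}(G)\leq f+n+1. \end{equation}
Indeed, the $f$-th syzygy of $\uZ$ can be chosen of cardinality at most $\aleph_n$. By Lazard's theorem it is a directed colimit of at most $\aleph_n$ finitely generated free modules $P_j$. Its Ext groups are $\varprojlim^i\mathrm{Hom}(P_j,-)$, and these vanish for $i>n+1$.

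Let $T$ be torsion-free nilpotent of finite Hirsch length. The \emph{isolator} of $H\leq T$ is the subgroup of all elements with a non-trivial power in $H$, and $H$ is \emph{isolated} if it equals its isolator. The following facts are standard consequences of the Mal'cev correspondence (see \cite[Chapter 2]{LR} and \cite[Chapter 6]{Segal}).
\begin{itemize}
\item[-] Roots in $T$ are unique.
\item[-] A subgroup of Hirsch length $h(T)$ has isolator $T$.
\item[-] The normalizer of an isolated subgroup is isolated.
\item[-] If $H$ is finitely generated and $m\geq1$, then $H$ has finite index in $\langle x\in T\mid x^m\in H\rangle$.
\end{itemize}

\begin{notation}\rm
\begin{itemize}\item[]
\item[-] Unless stated otherwise, $G$ is elementary amenable of finite Hirsch length $h$ and cardinality $\aleph_n$. We put $\delta=\delta(G)$ and $L=\Lambda(G)$, and take $Q$ and $T$ as in Theorem \ref{th: structure}. A bar denotes images in $Q$.
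\item[-] A \emph{class} is the commensurability class $c=[H]$ of a virtually polycyclic subgroup $H$. Its \emph{rank} is $h(H)$. We write $0=[\{1\}]$ and $[x]=[\langle x\rangle]$.
\item[-] $K$ is \emph{virtually contained} in $H$ if $K\cap H$ has finite index in $K$. This defines a partial order $[K]\leq[H]$ on classes, with meets $[H]\wedge[K]=[H\cap K]$. The rank is strictly increasing for this order.
\item[-] $G$ acts on classes by conjugation. The stabilizer of $c=[H]$ is $G_c=\mathrm{Comm}_G[H]$. A \emph{chain of length $k$} is a sequence $\sigma=(c_0<\dots<c_k)$. We put $G_\sigma=\bigcap_i G_{c_i}$, $L_c=L\cap G_c$ and $L_\sigma=L\cap G_\sigma$.
\item[-] A subgroup is \emph{locally below} $H$ if each of its finitely generated subgroups is virtually contained in $H$.
\end{itemize}
\end{notation}

Choosing nested representatives shows that the least non-zero class of a chain $\sigma$ has a representative in $G_\sigma$.

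\section{Commensurators of virtually polycyclic groups}
A commensurated subgroup need not be commensurable with a normal one, as the solvable Baumslag-Solitar groups show. In this section we find a normal subgroup that can take its place. We deal with $L$ and $Q$ in turn.

\begin{lemma}\label{lem: L} Let $c=[H]$ be a class. An element of $L$ lies in $L_c$ if and only if it centralizes a finite index subgroup of $H$. Moreover, $L_cH$ is locally below $H$.
\end{lemma}
\begin{proof} For the first statement we may take $H$ torsion-free. If $l\in L_c$ and $y\in H\cap lHl^{-1}$, then $l^{-1}yly^{-1}\in H\cap L=\{1\}$. The converse is clear. It follows that each element of $L_c$ has finitely many $H$-conjugates. So a finitely generated subgroup of $L_cH$ lies in $FH$ for some finite group $F$ normalized by $H$.
\end{proof}

In particular, $L_\sigma=L_{c_k}$ for every chain $\sigma=(c_0<\dots<c_k)$.

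\begin{lemma}\label{lem: Q} Let $H\leq Q$ be virtually polycyclic, let $C=\mathrm{Comm}_Q[H]$, and suppose that $h(C\cap T)=h(T)$. Then
\begin{itemize}
\item[(a)] $T\leq C$;
\item[(b)] $C$ has a normal subgroup $R$ that is locally below $H$ and virtually contains $H$.
\end{itemize}
If $h(C)=h$, then the hypothesis holds and $C$ has finite index in $Q$.
\end{lemma}
\begin{proof} Let $I$ be the isolator of $H\cap T$ in $T$. It is the directed union of the groups $\langle x\in T\mid x^m\in H\rangle$. Each of these is normalized by $H$ and contains $H\cap T$ with finite index. So $IH$ is locally below $H$. The group $C$ normalizes $I$. Since $C\cap T$ has isolator $T$, so does the normalizer of $I$ in $T$. Hence $I$ is normal in $CT$, and $T/I$ is torsion-free.

Choose $x_1,\ldots,x_s\in C\cap T$ generating a subgroup with isolator $T$, and put $H_1=H\cap\bigcap_i x_iHx_i^{-1}$. This has finite index in $H$. For $y\in H_1$ we have $x_i^{-1}yx_iy^{-1}\in H\cap T\leq I$. By uniqueness of roots, $H_1$ centralizes $T/I$. Thus, for each $x\in T$, the finitely generated group $xH_1x^{-1}$ lies in $IH$, and so is virtually contained in $H$. Comparing Hirsch lengths gives $x\in C$. This proves (a).

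The group $H_1T/T$ is commensurated in the finitely generated virtually abelian group $C/T$. Intersect it with a free abelian normal subgroup of finite index, and then with the finitely many conjugates of the result. This allows us to assume that $H_1T/T$ is free abelian and normal in $C/T$. Since $H_1I\cap T=I$, we have
\[ H_1T/I=T/I\times H_1I/I. \]
This is a torsion-free nilpotent normal subgroup of $C/I$. Let $R/I$ be the isolator of the central subgroup $H_1I/I$ in it. Then $R/I$ is abelian, and it is normal in $C/I$ because $C$ commensurates $H_1$. Every finitely generated subgroup of $R$ is virtually contained in $IH$, and hence in $H$. This proves (b).

If $h(C)=h$, then additivity of Hirsch length gives $h(C\cap T)=h(T)$ and $[Q:CT]<\infty$. Now apply (a).
\end{proof}

\begin{proposition}\label{prop: comm} Suppose $G$ commensurates a virtually polycyclic subgroup $H$. Let $\mF[H]$ be the family of subgroups virtually contained in $H$. Then
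\[ \cd_{\mF[H]}(G)\leq n+h-h(H)+1. \]
\end{proposition}
\begin{proof} Apply Lemma \ref{lem: Q}(b) to $\overline{H}$ and let $R$ be the preimage in $G$ of the resulting subgroup. It is normal and virtually contains $H$. Each of its finitely generated subgroups is virtually contained in $LH$, so $R$ is locally below $H$ by Lemma \ref{lem: L}.

The members of $\mF[H]$ have finite image in $G/R$. So we can pull back modules along the functor $\mathcal{O}_{\mF[H]}G\to\mathcal{O}_{\mA_0}(G/R)$ given by $G/K\mapsto G/KR$. This operation is exact and preserves colimits and $\uZ$. If $P/R$ is finite, the corresponding free module pulls back to $G/K\mapsto\Z[(G/P)^K]$. Since each $K\in\mF[H]$ is finitely generated, this is the directed colimit of the modules $\Z[(G/P')^{-}]$ over the finitely generated subgroups $P'\leq P$. These are free, because $P'\in\mF[H]$. So flat modules pull back to flat modules.

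By Theorem \ref{th: known}(a), $\uZ$ therefore has flat dimension at most $h(G/R)\leq h-h(H)$ over $\mathcal{O}_{\mF[H]}G$. The result follows from (\ref{eq: flat}).
\end{proof}

The next two lemmas will be needed for Theorem B.

\begin{lemma}\label{lem: commute} Let $H\leq G$ be virtually polycyclic with $h(G_{[H]})=h$. Let $x\in G$ have infinite order and suppose $H\leq G_{[x]}$. Then a non-trivial power of $x$ centralizes a finite index subgroup of $H$.
\end{lemma}
\begin{proof} Define a homomorphism $\chi:H\to\Q^\times$ by $\chi(y)=q/p$, where $yx^py^{-1}=x^q$ and $p\neq0$. Its kernel is finitely generated, so it centralizes a non-trivial power of $x$. It remains to show that $\chi(H)$ is finite.

Take $C$ and $R$ for $\overline H$ as in Lemma \ref{lem: Q}. After passing to a power of $x$ and to a finite index subgroup of $H$, we have $\bar x\in C$ and $\overline H\leq R$. If $\chi(y)=q/p\neq1$ for some $y$, then $\bar x^{q-p}=\bar y\bar x^p\bar y^{-1}\bar x^{-p}\in R$. Hence a non-trivial power of $\bar x$ lies in $\overline H$. In a virtually polycyclic group, conjugate powers of an element of infinite order have exponents of equal absolute value (see \cite[5.14]{LW}). Thus $\chi(H)\subseteq\{\pm1\}$.
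\end{proof}

For $S\leq G$, let $A(S)$ be the set of rank one classes that have a representative in $S$ and a finite $S$-orbit. This set depends only on the commensurability class of $S$.

\begin{lemma}\label{lem: Z} The set $A(S)$ has a least upper bound $Z(S)$ among all classes. It is represented by a free abelian group with a basis $x_1,\ldots,x_k$ such that $[x_i]\in A(S)$ for all $i$.
\end{lemma}
\begin{proof} By Lemma \ref{lem: commute} applied in $S$, any two classes in $A(S)$ have commuting cyclic representatives. Choose commuting independent elements $x_1,\ldots,x_k$ with $[x_i]\in A(S)$ and $k$ maximal. If $[x]\in A(S)$, then suitable powers of $x,x_1,\ldots,x_k$ commute, and they are dependent by maximality. So $[x]\leq[\langle x_1,\ldots,x_k\rangle]$. Any class above all the $[x_i]$ is above $[\langle x_1,\ldots,x_k\rangle]$.
\end{proof}

\section{Elementary amenable groups}
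This section contains the proof of Theorem A. We start with the family of finite subgroups. As mentioned above, the countable case of the next proposition is \cite[Corollary 3]{Golfis}.

\begin{proposition}\label{prop: proper} We have $\ucd(G)=\delta(G)$.
\end{proposition}
\begin{proof} Suppose $G$ is of type $FP_\infty$. By Theorem \ref{th: known}(c), $\uZ$ has a resolution by finitely generated free modules. So its projective dimension equals its flat dimension, which is $h$.

Now suppose $G$ is not of type $FP_\infty$. Proposition \ref{prop: comm} with $H=\{1\}$ gives $\ucd(G)\leq n+h+1$. For the reverse inequality, we pass to a subgroup of finite index and assume that $Q$ is torsion-free solvable. If $L$ is finite, then $n=0$ and $Q$ is not of type $FP_\infty$. Evaluating a projective resolution at $G/L$ gives $\ucd(G)\geq\cd(Q)=h+1$.

So let $L$ be infinite, and hence of cardinality $\aleph_n$. Replacing $G$ by $G\times\Z^3$ raises $h$ by $3$ and $\ucd$ by at most $3$. By (\ref{eq: LM}), it therefore suffices to show that a model $X$ for $\underline{E}G$ of dimension $d$ satisfies $d\geq n+h+1$.

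Choose a countable subgroup $G_0$ that maps onto $Q$. We define a directed set $J$ of cofinality $\aleph_n$ and a map $\phi$ from the finite subgroups of $G$, which all lie in $L$, to $J$.
\begin{itemize}
\item[-] If $n=0$, let $J=\mathbb N$ and $\phi(F)=|F|$.
\item[-] If $n\geq1$, let $J$ consist of the finite sets of $G_0$-conjugacy classes of elements of $L$, and let $\phi(F)$ be the set of those that meet $F$.
\end{itemize}
In both cases $\phi$ is monotone and $G_0$-invariant, and its image is cofinal. For $i\in J$, put $X_i=\bigcup_{\phi(F)\geq i}X^F$. This subcomplex is $G_0$-invariant. It is acyclic, since every finite intersection of the sets $X^F$ is the fixed set of a finite group.

By Theorem \ref{th: known}(b), there is a $\Q Q$-module $V$ for which $\mathrm{H}_j(G_0,V)=\mathrm{H}_j(Q,V)$ is non-zero for $j=h$ and zero for $j>h$. Consider the complex of inverse systems
\[ C_*(i)=C_*(X_i;\Q)\otimes_{\Q G_0}V. \]
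A cell $e$ lies in $X_i$ exactly when $i\leq\phi(G_e)$. So each $C_j$ is a direct sum of systems that equal $\Q$ below a given index and vanish elsewhere. Such systems are projective. The homology of $C_*$ is the constant system $\mathrm{H}_*(G_0,V)$. Hence $Y=\mathrm{coker}(C_{h+1}\to C_h)$ has projective dimension at most $d-h$.

The constant system $\mathrm{H}_h(G_0,V)$ is a retract of $Y$. To see this, map each $Y(i)$ to the corresponding cokernel for $X$, and compose with a linear retraction of that vector space onto $\mathrm{H}_h(G_0,V)$. Theorem \ref{th: mitchell} now gives $n+1\leq d-h$.
\end{proof}

In particular, $\delta(S)\leq\delta(G)$ for all $S\leq G$. By its definition, $\delta$ takes the same value on commensurable subgroups.

Let $\mF$ be an admissible family of rank $r$, and let $\mP$ be the poset of classes of its members. Call a $G$-invariant subset $\mR\subseteq\mP$ a \emph{core} if $\{d\in\mR\mid d\geq c\}$ has a least element for every $c\in\mP$. Except in Example \ref{ex: complex}, we will always take $\mR=\mP$. Let $\ell\leq r$ be the greatest length of a chain in $\mR$. For a chain $\sigma=(c_0<\dots<c_k)$, put
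\[ \mF_\sigma=\{K\in\mF\mid K\leq G_\sigma,\ [K]\leq c_0\}. \]
Let $D_k(G/K)$ be the free abelian group on the chains $\sigma$ of length $k$ in $\mR$ with $K\in\mF_\sigma$. We let the $G$-map $G/K\to G/K'$, $K\mapsto xK'$, act by $\sigma\mapsto x\sigma$. With the simplicial boundary $\partial$, this defines a complex $D_*$ of $\orb$-modules.

\begin{proposition}\label{prop: resolution} The sequence $0\to D_\ell\to\dots\to D_0\to\uZ\to0$ is exact. Each $D_k$ is a direct sum of modules indexed by the orbits of chains of length $k$, and the summand belonging to $\sigma$ has projective dimension at most $\delta(G_\sigma)$.
\end{proposition}
\begin{proof} The complex $D_*(G/K)$ is the simplicial chain complex of the poset of $K$-fixed classes $c\in\mR$ with $c\geq[K]$. Since $K$ fixes $[K]$, it fixes the least element of $\mR$ above $[K]$. So this poset has a least element, and exactness follows.

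The summand spanned by the orbit of $\sigma$ is induced from the constant module over $\mathcal{O}_{\mF_\sigma}G_\sigma$. Its projective dimension is thus at most $\cd_{\mF_\sigma}(G_\sigma)$. If $c_0=0$, this number is $\delta(G_\sigma)$ by Proposition \ref{prop: proper}. Otherwise $c_0$ is represented by an infinite commensurated subgroup of $G_\sigma$. Writing $|G_\sigma|=\aleph_{n'}$, Proposition \ref{prop: comm} gives $\cd_{\mF_\sigma}(G_\sigma)\leq n'+h(G_\sigma)\leq\delta(G_\sigma)$.
\end{proof}

Every $D_k$ has projective dimension at most $\delta$. Dimension shifting therefore gives $\cd_{\mF}(G)\leq\delta+\ell$ and, when $\ell\geq1$,
\begin{equation}\label{eq: top} \Ext^{\delta+\ell}(\uZ,M)\cong\mathrm{coker}\Big(\Ext^{\delta}(D_{\ell-1},M)\xrightarrow{\partial^*}\Ext^{\delta}(D_\ell,M)\Big). \end{equation}

\begin{proof}[Proof of Theorem A] We have just seen that $\cd_{\mF}(G)\leq\delta+r$. For the lower bound, restrict a projective resolution of $\uZ$ from $\orb$ to $\mathcal{O}_{\mA_0}G$. The free module at $G/K$ restricts to the module induced from the constant module of $K$. This has projective dimension at most $\ucd(K)=h(K)\leq r$. Hence
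\begin{equation}\label{eq: lower} \ucd(G)\leq\cd_{\mF}(G)+r, \end{equation}
and Proposition \ref{prop: proper} applies.

Let $r\geq1$. If $\delta+r\geq3$, then (\ref{eq: LM}) provides the required model. Otherwise $\delta=h=r=1$, since $r\leq h\leq\delta$. Then $G$ is of type $FP_\infty$ and virtually of cohomological dimension one. Being amenable, it is virtually cyclic. So $G\in\mF$ and a point is a model.
\end{proof}

\begin{corollary}\label{cor: solvable} Let $G$ be any solvable group and let $\mF$ be any family of finitely generated subgroups of bounded Hirsch length. Then $\gd_{\mF}(G)$ is finite if and only if $h(G)<\infty$, $|G|<\aleph_\omega$ and $\mF$ is closed under commensurability.
\end{corollary}
\begin{proof} Sufficiency follows from Theorem A and (\ref{eq: LM}). Conversely, let $X$ be a finite dimensional model. If $H\in\mF$ is normal of prime index in $K$, then $K/H$ fixes a point of $X^H$ by Smith theory, so $K\in\mF$. As $G$ is solvable, it follows that $\mF$ is closed under commensurability. Its members are polycyclic, so the proof of (\ref{eq: lower}) shows that $\ucd(G)<\infty$. Theorem \ref{th: known}(a) gives $h(G)<\infty$. By Proposition \ref{prop: proper}, $G$ has no subgroup of cardinality $\aleph_n$ for large $n$.
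\end{proof}

\section{Groups of maximal dimension}
We prove Theorem B by studying the cokernel in (\ref{eq: top}). The first lemma produces non-zero elements in it from relative cycles. We keep the notation of the previous section.

\begin{lemma}\label{lem: cycle} Suppose that $Q$ is torsion-free and $\ell\geq1$. Let $N\leq G$, and let $p$ be zero or a prime. Assume that
\begin{itemize}
\item[(a)] $\mathrm{H}^\delta_{\mA_0}(N,M)\neq0$ for some $\mathcal{O}_{\mA_0}N$-module $M$ with $pM=0$;
\item[(b)] $z$ is an integral combination, with some coefficient equal to $1$, of $N$-fixed chains $\sigma$ of length $\ell$ in $\mR$ that start at $0$ and satisfy $L_\sigma=L\cap N$;
\item[(c)] modulo $p$, the boundary $\partial z$ involves only chains $\tau$ that do not start at $0$ or satisfy $L_\tau\neq L\cap N$.
\end{itemize}
Then $\cd_{\mF}(G)=\delta+\ell$.
\end{lemma}
\begin{proof} Let $\mC$ be the subcategory of $\orb$ with the same objects, whose morphisms are the maps $K\mapsto xK'$ with $x\in N$. Decomposing $G/K'$ into $N$-orbits shows that the free module at $G/K'$ restricts to
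\[ \bigoplus_{NgK'}\Z\mC(-,G/gK'g^{-1}). \]
So restriction to $\mC$ preserves projectives. Hence (\ref{eq: top}) also holds over $\mC$, and it suffices to show that the cokernel there is non-zero. All Ext groups below are taken over $\mC$.

For an $N$-invariant subset $\mE\subseteq\mF$ closed under subgroups, let $\Z_{\mE}\subseteq\uZ$ be the $\mC$-module that is $\Z$ on $\mE$ and zero elsewhere. An $N$-fixed chain $\tau$ spans a direct summand $\Z_{\mF_\tau}$ of the corresponding $D_k$. Let $\mE_0$ be the set of finite subgroups of $N$. The full subcategory of $\mC$ on $\mE_0$ is $\mathcal{O}_{\mA_0}N$, and no other object maps to an object of it. So extension by zero is exact, fully faithful and preserves free modules. Extending $M$ by zero, we obtain $\Ext^\delta(\Z_{\mE_0},M)\neq0$.

We claim that $\Ext^*(\Z_{\mF_\tau},M)=0$ for each $\tau$ as in (c). We first choose an $N$-invariant set $\mE'\subseteq\mF_\tau\smallsetminus\mE_0$ such that $\mE'_K=\{K'\in\mE'\mid K\leq K'\}$ is a contractible poset for every $K\in\mF_\tau$.
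\begin{itemize}
\item[-] Suppose $\tau$ starts at $0$. Since $Q$ is torsion-free, $\mF_\tau$ consists of the finite subgroups of $L_\tau$, and $L_\tau$ properly contains $L\cap N$. Let $\mE'$ consist of those not contained in $N$. Then $\mE'_K$ is non-empty and directed.
\item[-] Suppose $\tau$ starts at $c\neq0$. Let $\mE'$ consist of the representatives of $c$ in $G_\tau$, and take $H\in\mE'$. As $K$ is virtually contained in $H$, there are only finitely many $K$-conjugates of $H$. If $H'$ is their intersection, then $KH'\in\mE'_K$. So $\mE'_K$ is non-empty, and it is closed under finite intersections.
\end{itemize}
The simplicial chain complexes of the posets $\mE'_K$ form a resolution of $\Z_{\mF_\tau}$, on which morphisms act by conjugation. The summand spanned by the $N$-orbit of $K_0<\dots<K_j$ is $\Z\mC(-,G/K_0)\otimes_{\Z W}\Z$. Here $W$ is the common normalizer of the $K_i$ in $N$, modulo $N\cap K_0$. The group $W$ acts freely on each set $\mC(G/K,G/K_0)$. So a free $\Z W$-resolution of $\Z$ yields a resolution of this summand by sums of copies of $\Z\mC(-,G/K_0)$. Since $M(G/K_0)=0$, the claim follows.

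By (b), every chain $\sigma$ in $z$ has $\mF_\sigma=\mE_0$. So $z$ defines a split injection $\zeta:\Z_{\mE_0}\to D_\ell$. By (c), up to a multiple of $p$, the map $\partial\zeta$ factors through a finite sum of modules covered by the claim. Thus $\zeta^*$ maps $\Ext^\delta(D_\ell,M)$ onto a non-zero group and vanishes on the image of $\partial^*$.
\end{proof}

\begin{proposition}\label{prop: sufficient} Let $\mF$ be admissible of rank $r\geq1$. Let $x_1,\ldots,x_k$ satisfy the condition of Theorem B, and suppose that any $r$ of them generate a member of $\mF$. Then $\cd_{\mF}(G)=\delta+r$.
\end{proposition}
\begin{proof} By Theorem A, it suffices to prove this for a subgroup with the same value of $\delta$. Put $N=\bigcap_iG_{[x_i]}$. In case (i), we replace $G$ by $N$. In both cases, by passing to a finite index subgroup containing $L$ and to powers of the $x_i$, we may assume that $Q$ is torsion-free.

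For $I\subseteq\{1,\ldots,k\}$, the class $c_I=[\langle x_i\mid i\in I\rangle]$ is fixed by $N$. Put
\[ z=\sum_{\pi\in S_k}\mathrm{sgn}(\pi)\,\big(0<c_{\pi\{1\}}<c_{\pi\{1,2\}}<\dots<c_{\pi\{1,\ldots,r\}}\big). \]
Since $k\leq r+1$, distinct permutations give distinct chains. Each of these chains satisfies $L_\sigma=L\cap N$. In case (i) this is because $G=N$, and in case (ii) it follows from Lemma \ref{lem: L}.

For $0<j<k$, the faces that omit the class of rank $j$ cancel in pairs in $\partial z$. The remaining faces either omit $0$ or, in case (ii), omit the top class. A face $\tau$ of the second kind ends in $[\langle x_j\mid j\neq i\rangle]$ for some $i$, so $L_\tau\neq L\cap N$ by (ii). Since $\ucd(N)=\delta$, Lemma \ref{lem: cycle} applies with $p=0$.
\end{proof}

For the converse, groups of type $FP_\infty$ need extra care, because a subgroup $S$ of Hirsch length $h-1$ can then satisfy $\delta(S)=\delta$. The next lemma restricts such subgroups.

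\begin{lemma}\label{lem: supplement} If $Q$ is of type $FP_\infty$, $S\leq Q$ and $ST$ has finite index in $Q$, then $S$ is of type $FP_\infty$.
\end{lemma}
\begin{proof} We may assume that $Q=ST$ and that $Q/T$ is abelian. Take $q$ as in Theorem \ref{th: known}(d). Since $q$ acts invertibly on $T/[T,T]$, this module is an ascending union $\bigcup_{j\geq0}q^jE$ for some finitely generated subgroup $E$. Its tensor powers, with the diagonal action, have the same form. Hence all lower central factors $\gamma_iT/\gamma_{i+1}T$ are finitely generated over the Noetherian ring $\Z[q]$. So are their submodules $(S\cap\gamma_iT)/(S\cap\gamma_{i+1}T)$, and therefore so is the abelianization of $S\cap T$. Now apply Theorem \ref{th: known}(c),(d) to $S$.
\end{proof}

\begin{proof}[Proof of Theorem B] Sufficiency is Proposition \ref{prop: sufficient}. Assume that no basis as in the theorem exists.

A \emph{chamber} is a chain $\sigma=(c_0<\dots<c_r)$ in $\mP$, so that $c_i$ has rank $i$. Call it \emph{full} if $\delta(G_\sigma)=\delta$. Let $D^f$ be the summand of $D_r$ spanned by the full chambers. By Proposition \ref{prop: resolution}, the other chambers do not contribute to $\Ext^\delta(D_r,-)$. By (\ref{eq: top}), it suffices to prove that $\partial:D^f\to D_{r-1}$ is split injective.

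\textbf{Step 1: assigning a face to each full chamber.} Let $\sigma$ be full and put $Z_\sigma=Z(G_\sigma)$, as in Lemma \ref{lem: Z}. Finitely many classes in $A(G_\sigma)$ are fixed by a finite index subgroup of $G_\sigma$, so $\delta$ takes the value $\delta(G)$ on their common stabilizer. Since (i) fails, $Z_\sigma$ has rank at most $r$. Also $c_1\in A(G_\sigma)$, so $c_1\leq Z_\sigma$.

We say that $\sigma$ has \emph{type I} if $Z_\sigma\neq c_r$. In this case, let $j$ be the largest index with $c_j\leq Z_\sigma$. Then $1\leq j<r$ and $c_j=c_{j+1}\wedge Z_\sigma$. Put $w(\sigma)=j$.

We say that $\sigma$ has \emph{type II} if $Z_\sigma=c_r$. Then the classes below $c_r$ correspond to the subspaces of $\Q^r$. Let $U_\sigma$ be the meet of $c_r$ and of all hyperplanes $b<c_r$ that have a finite $G_\sigma$-orbit and satisfy $L_b\neq L_{c_r}$.

We claim that $U_\sigma\neq0$. Otherwise, $r$ such hyperplanes $b_1,\ldots,b_r$ have meet $0$. Choose a basis $x_1,\ldots,x_r$ of a representative of $c_r$ with $b_i=[\langle x_s\mid s\neq i\rangle]$. Each $[x_i]$ has a finite $G_\sigma$-orbit. Take $l_i\in L_{b_i}\smallsetminus L_{c_r}$. By Lemma \ref{lem: L}, these elements verify (ii) once the $x_i$ are replaced by powers. This contradicts our assumption.

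For $\sigma$ of type II, let $j$ be the least index with $U_\sigma\leq c_j$. Then $1\leq j\leq r$. Put $w(\sigma)=2r-j$.

For both types, let $\tau(\sigma)$ be the face of $\sigma$ that omits $c_j$. This assignment is $G$-equivariant.

\textbf{Step 2: comparing stabilizers.} Write $\tau=\tau(\sigma)$. Let $\sigma'=(c_0'<\dots<c_r')$ be a full chamber containing $\tau$. We claim the following.
\begin{itemize}
\item[(1)] $G_\sigma$ has finite index in $G_\tau$. In particular, $h(G_{\sigma'})\leq h(G_\sigma)$.
\item[(2)] If $h(G_{\sigma'})=h(G_\sigma)$, then $Z_{\sigma'}=Z_\sigma$. If in addition $j<r$, then $G_{\sigma'}$ and $G_\sigma$ are commensurable.
\end{itemize}

\textbf{Case 2.a: $G$ is not of type $FP_\infty$.} Here the stabilizer of a full chamber has Hirsch length $h$. By Lemma \ref{lem: Q}, each $\bar c_i$ has a finite $Q$-orbit. A class below $c_r$ is determined by its image in $Q$, because a torsion-free representative of $c_r$ embeds in $Q$. Hence $G_\sigma$ has finite index in $G_{c_r}$, and in particular it contains a representative $H$ of $c_r$. The same holds for $\sigma'$. If $j<r$, then $G_\tau\leq G_{c_r}$ and $c_r'=c_r$, so (1) and (2) follow.

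Let $j=r$. Then $\sigma$ has type II and $U_\sigma\not\leq c_{r-1}$, so $L_\tau=L_{c_{r-1}}=L_{c_r}$. Let $g$ lie in the finite index subgroup of $G_\tau$ that fixes $\bar c_r$. Then $gHg^{-1}$ is virtually contained in $G_\tau\cap LH=L_{c_r}H$. By Lemma \ref{lem: L}, $g$ fixes $c_r$. This proves (1).

For (2), let $[x]\in A(G_\sigma)$. By (1), its $G_{\sigma'}$-orbit is finite. So it is fixed by a representative of $c'_r$. By Lemma \ref{lem: commute}, a non-trivial power of $x$ centralizes a representative of $c'_r$, and therefore lies in $G_{\sigma'}$. Thus $A(G_\sigma)\subseteq A(G_{\sigma'})$ and $Z_\sigma\leq Z_{\sigma'}$. Equality holds, because $Z_\sigma$ has rank $r$ and $Z_{\sigma'}$ has rank at most $r$.

\textbf{Case 2.b: $G$ is of type $FP_\infty$.} Now $L$ is finite. It fixes every class, and the classes of $G$ correspond bijectively to those of $Q$. Put $S=\overline{G_\sigma}$. If $h(S\cap T)<h(T)$, then $\delta(G_\sigma)=h$ forces $h(S)=h-1$ and $S$ is not of type $FP_\infty$. In that case $ST$ has finite index in $Q$, contrary to Lemma \ref{lem: supplement}. So $h(S\cap T)=h(T)$. By Lemma \ref{lem: Q}(a), $G_\sigma$ contains the preimage $\widetilde T$ of $T$. The same is true of $G_{\sigma'}$.

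Since $G/\widetilde T$ is virtually abelian, a finite index subgroup of $G$ commensurates $G_\sigma$ and hence fixes $Z_\sigma$. For type I, the omitted class is $c_{j+1}\wedge Z_\sigma$. For type II we have $U_\sigma=c_r$, so the omitted class is $Z_\sigma$. This proves (1). If $h(G_{\sigma'})=h(G_\sigma)$, then $G_{\sigma'}/\widetilde T$ has finite index in the finitely generated virtually abelian group $G_\tau/\widetilde T$. This proves (2).

\textbf{Step 3: the splitting.} Define the \emph{weight} of a full chamber $\sigma$ to be the pair $(h(G_\sigma),w(\sigma))$, ordered lexicographically. There are finitely many weights. We show that any full chamber $\sigma'\neq\sigma$ containing $\tau(\sigma)$ has smaller weight than $\sigma$. By (1), we may assume that $h(G_{\sigma'})=h(G_\sigma)$, so that (2) applies. Note that $c'_j\neq c_j$.
\begin{itemize}
\item[-] If $\sigma$ has type I, then so does $\sigma'$. Since $c_{j+1}\wedge Z_\sigma=c_j$, we have $c_j'\not\leq Z_\sigma$. So $w(\sigma')<j$.
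\item[-] If $\sigma$ has type II and $j<r$, then $\sigma'$ has type II and $U_{\sigma'}=U_\sigma$. Since $c_j\wedge c'_j=c_{j-1}$, we have $U_\sigma\not\leq c'_j$. So $w(\sigma')<2r-j$.
\item[-] If $\sigma$ has type II and $j=r$, then $Z_{\sigma'}=c_r\neq c'_r$. So $\sigma'$ has type I and $w(\sigma')<r$.
\end{itemize}

It follows that $\sigma\mapsto\tau(\sigma)$ is injective. Being equivariant, it preserves stabilizers. Both chains start at $0$, so $\mF_{\tau(\sigma)}=\mF_\sigma$. We can therefore define a module map $\rho:D_{r-1}\to D^f$ by sending $\tau(\sigma)$ to $(-1)^j\sigma$ and all other chains to zero. For each full chamber $\sigma'$, the element $\rho\partial(\sigma')-\sigma'$ is a combination of chambers of larger weight. So $\rho\partial-\mathrm{Id}$ is nilpotent on $D^f$, and $\rho\partial$ is invertible.
\end{proof}

\section{Examples}
The three examples in this section prove Theorem C. All the groups are (torsion abelian)-by-abelian. Their virtually polycyclic subgroups are therefore finite-by-abelian, and hence virtually abelian. We first record a comparison lemma.

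\begin{lemma}\label{lem: compare} Let $\mF'\subseteq\mF$ be admissible families, with posets of classes $\mP'\subseteq\mP$. Suppose that $k+\delta(G_\sigma)\leq e$ whenever $\sigma$ is a chain of length $k$ in $\mP$ whose top class is not in $\mP'$. Then
\[ \cd_{\mF}(G)\leq\max\{\cd_{\mF'}(G),e\}\quad\text{and}\quad\cd_{\mF'}(G)\leq\max\{\cd_{\mF}(G),e-1\}. \]
\end{lemma}
\begin{proof} The chains in $\mP'$ span a subcomplex of $D_*$. It resolves the extension by zero $\Z_{\mF'}$ of the constant $\mathcal{O}_{\mF'}G$-module, which has projective dimension $\cd_{\mF'}(G)$. The quotient complex resolves $\uZ/\Z_{\mF'}$. By Proposition \ref{prop: resolution}, this module has projective dimension at most $e$. Now use the long exact Ext sequence.
\end{proof}

Let $B$ be the direct sum of $\aleph_n$ copies of the cyclic group $C_2$, and let $W=C_2\wr\Z$ be the restricted wreath product.

\begin{example}\label{ex: top}\rm For $h>r\geq1$ we have $\cd_{\mA_r}(B\times\Z^h)=n+h+r+1$. For $s\geq0$ we have $\cd_{\mA_s}(B\times W^s)=n+2s+1$. This gives Theorem C(a).
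\begin{proof} The first group satisfies condition (i) of Theorem B. For the second, the case $s=0$ is Proposition \ref{prop: proper}. If $s\geq1$, let $x_i$ generate the acting group in the $i$-th copy of $W$. The common commensurator contains $B\times\Z^s$, on which $\delta$ takes the value $n+s+1$. Non-trivial elements of the $s$ base groups verify condition (ii).
\end{proof}
\end{example}

\begin{example}\label{ex: all}\rm Put $\Gamma_{2s}=B\times W^s$ for $0\leq s\leq r$, and $\Gamma_{2s-1}=(B\wr\Z)\times W^{s-1}$ for $1\leq s\leq r$. For $0\leq m\leq2r$, let $s=h(\Gamma_m)$ and $G=\Gamma_m\times\Z^{r-s}$. Then
\[ \cd_{\mA_r}(G)=n+m+1=\delta(G)-r+m. \]
This gives Theorem C(b).
\begin{proof} A subgroup of $G$ lies in $\mA_r$ exactly when its image in $\Gamma_m$ lies in $\mA_s$. Modules can be pulled back from $\Gamma_m$ to $G$, and they can be restricted to the subgroups of $G$ containing $\Z^{r-s}$. Both operations are exact and preserve free modules and $\uZ$. So $\cd_{\mA_r}(G)=\cd_{\mA_s}(\Gamma_m)$. For even $m$, Example \ref{ex: top} finishes the proof.

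It remains to show that $\Gamma=\Gamma_{2s-1}$ has $\cd_{\mA_s}(\Gamma)=n+2s$. Here $\delta(\Gamma)=n+s+1$. In $W$ and in $B\wr\Z$, an element of infinite order commutes with no non-trivial element of the base group. A subgroup $\Z^s$ of $\Gamma$ has infinite image in each of the $s$ factors. By Lemma \ref{lem: L}, its commensurator meets $\Lambda(\Gamma)$ trivially, and so is isomorphic to $\Z^s$. Theorem B gives $\cd_{\mA_s}(\Gamma)\leq n+2s$.

Let $\mF'$ consist of the members of $\mA_s$ with finite image in $B\wr\Z$. It is admissible of rank $s-1$. Proposition \ref{prop: sufficient}, applied to the generators of the acting groups in $W^{s-1}$, gives $\cd_{\mF'}(\Gamma)=n+2s$. For $s=1$, use Proposition \ref{prop: proper} instead. If the top class of a chain $\sigma$ of length $k$ is not in $\mP'$, then $\Gamma_\sigma$ is countable by Lemma \ref{lem: L}. So $\delta(\Gamma_\sigma)\leq s+1$. When $k=s$, we even have $\delta(\Gamma_\sigma)\leq s$. Lemma \ref{lem: compare} with $e=2s$ yields $\cd_{\mA_s}(\Gamma)\geq n+2s$.
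\end{proof}
\end{example}

\begin{example}\label{ex: complex}\rm Let $K$ be a simplicial complex of dimension $m\geq1$ with vertices in $\{1,\ldots,h\}$, where $h\geq m+3$. Let $A=\Z^h$, and for $s\subseteq\{1,\ldots,h\}$ let $A_s$ be the corresponding coordinate subgroup. Take $B$ countably infinite and put
\[ G=G_K=B\times\Big(\bigoplus_{s}R_s\Big)\rtimes A,\qquad R_s=\F_2[A/A_s], \]
where $s$ runs over the non-empty simplices of $K$ and $B$ is central. Then $\cd_{\mA_h}(G)\leq h+m+3$, with equality if and only if $\mathrm{H}^m(K,\Z)\neq0$. By (\ref{eq: LM}), this gives Theorem C(c).
\begin{proof} We have $L=B\times\bigoplus_sR_s$ and $\delta=h+1$. Let $\mF'$ be the family of subgroups virtually contained in a conjugate of $A$. We first reduce to $\mF'$, by showing that every class $c$ with $h(G_c)\geq m+3$ lies in $\mP'$.

Let $H$ be an abelian representative of $c$. The group $G$ acts affinely on the fraction field of each $R_s$. Here $A$ acts by multiplication, $R_s$ acts by translation, and the other summands of $L$ act trivially. If $H$ has trivial image in $A/A_s$, then a finite index subgroup of $H$ fixes $0$. Otherwise $H$ and all its finite index subgroups have the same unique fixed point $f$, which is then fixed by $G_c$. The image of $G_c$ in $A/A_s$ contains two independent elements $a$ and $b$, and both $(a-1)f$ and $(b-1)f$ lie in $R_s$. The elements $a-1$ and $b-1$ generate an ideal of height two, so they are coprime in the unique factorization domain $R_s$. Hence $f\in R_s$. So a finite index subgroup of $H$ fixes a point of every $R_s$ and is conjugate into $B\times A$. Thus $c\in\mP'$.

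A class outside $\mP'$ therefore has $h(G_c)\leq m+2$, and in particular it has rank at most $m+2$. So Lemma \ref{lem: compare} applies with $e=2m+5\leq h+m+2$. It suffices to prove the statement for $\mF'$.

Let $\mR$ consist of the conjugates of $[A]$ and of the $[A_s]$, where $s$ is empty or a simplex of $K$. The centralizer in $A$ of $(l_s)\in\bigoplus_sR_s$ is $\bigcap_{l_s\neq0}A_s$. It follows that $\mR$ is closed under meets, so it is a core of $\mP'$. It also follows that the elements of $\mR$ strictly below $[A]$ are the $[A_s]$. Hence $\ell=m+2$ and $\cd_{\mF'}(G)\leq h+m+3$.

The chains of length $j+2$ from $0$ to $[A]$ correspond to the $j$-simplices of the barycentric subdivision $K'$. They all have stabilizer $N=B\times A$, and every chain of length $\ell$ is conjugate to one of them.

Suppose $\mathrm{H}^m(K,\Z)=0$. Then the boundary map $C_m(K')\to C_{m-1}(K')$ is split injective. Compose $\partial:D_\ell\to D_{\ell-1}$ with the projection onto the chains that run from $0$ to a conjugate of $[A]$. Up to sign, the result is this boundary map tensored with the module induced from the constant $\mathcal{O}_{\mA_0}N$-module. So $\partial$ is split injective, and (\ref{eq: top}) gives $\cd_{\mF'}(G)<h+m+3$.

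Suppose $\mathrm{H}^m(K,\Z)\neq0$. Then $K'$ carries a non-zero $m$-cycle modulo some prime $p$. After scaling, it lifts to a combination $z$ of chains from $0$ to $[A]$ with one coefficient equal to $1$. Modulo $p$, each face in $\partial z$ omits either $0$ or $[A]$. A face that omits $[A]$ ends in some $[A_s]$ and is fixed by $R_s$. So conditions (b) and (c) of Lemma \ref{lem: cycle} hold.

For condition (a), put $M(N/F)=\bigoplus_{i\geq|F|}\F_p$, with all morphisms acting by inclusion. An exhaustion of $B$ by finite subgroups $F_1<F_2<\cdots$ gives a $B$-tree whose quotient is a ray. The product of this tree with $\mathbb R^h$ is a model for $\underline{E}N$, from which we read off
\[ \mathrm{H}^{h+1}_{\mA_0}(N,M)\cong{\varprojlim}^1M(N/F_j)\cong\Big(\prod_i\F_p\Big)\Big/\Big(\bigoplus_i\F_p\Big)\neq0. \]
Hence $\cd_{\mF'}(G)=h+m+3$.
\end{proof}
\end{example}

\end{document}
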